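\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\W}{\mathcal W}
\newcommand{\tW}{\widetilde{\mathcal W}}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\bW}{\mathbf W}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\pr}{\mathbb P}
\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ds}{d_\square}
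\newcommand{\dls}{\delta_\square}
\newcommand{\cut}[1]{\|#1\|_\square}

\title{A large deviation principle for arbitrary edge probabilities,\\ and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which random graphs with independent edges obey a large deviation principle (LDP) in the cut metric. The edge probabilities $p_{ij}\in[0,1]$ are arbitrary, and the graph is rescaled by any density $\rho_n$ with $n\rho_n\to\infty$. We prove that an LDP with speed $\rho_nn^2$ holds if and only if the matrices $(p_{ij}^k/\rho_n)$, $k\ge1$, converge jointly in the cut metric. Their limit is a measure-valued graphon. It gives an explicit rate function, and it can be recovered from that rate function. For dense graphs, the condition says that all multigraph densities of the matrix of edge probabilities converge. The relative entropy rate function, found for block models by Borgs, Chayes, Gaudio, Petti and Sen, governs exactly those sequences that converge in $L^1$ after relabeling. As an application, we obtain upper tail asymptotics for homomorphism densities in every dense model that obeys an LDP.
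\end{abstract}

\noindent{\bf Keywords:} large deviation, inhomogeneous random graph, graphon, cut metric, sparse graph limit.

\tableofcontents

\section{Introduction}

How unlikely is it that a random graph has a prescribed atypical structure? For dense Erd\H os--R\'enyi graphs, Chatterjee and Varadhan \cite{CV} answered this question with an LDP on the space of graphons. Borgs, Chayes, Gaudio, Petti and Sen \cite{BCGPS} extended the theorem to block models. There the vertices fall into finitely many classes of rational proportions, and the probability of an edge, which may be zero or one, depends only on the classes of its endpoints. Other work removed the rationality assumption \cite{GP} and admitted base graphons with infinitely many values \cite{DS,DM,Mar}. Section~\ref{sec:history} reviews these results.

All of these theorems concern dense graphs whose matrix of edge probabilities converges in $L^1$ to a base graphon. In all of them, the rate function is built from the relative entropy with respect to that graphon. The law of large numbers needs much less: convergence in the cut metric suffices, and after rescaling the average degree may diverge arbitrarily slowly. This leads to the question that we settle here:
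\emph{For which edge probabilities does an LDP hold, and which rate functions occur?}
The answer lies strictly between $L^1$ convergence and cut convergence. Our contributions are the following.

\begin{enumerate}
\item We encode the edge probabilities in a measure-valued graphon and prove an LDP whenever these objects converge (Theorem~\ref{thm:main}(a)). One proof covers every density $\rho_n\gg1/n$, with no boundedness or positivity assumption. In general the rate function is not a relative entropy with respect to a base graphon.
\item We prove the converse: if an LDP holds, with any rate function, then the measure-valued graphons converge (Theorem~\ref{thm:main}(b)). The main step is to show that the rate function determines the limit. We also list the limits that occur, and show that no nontrivial LDP exists unless $n\rho_n\to\infty$.
\item For dense graphs, we express the condition through multigraph densities, and we find the exact range of validity of the rate function of \cite{BCGPS} (Corollary~\ref{cor:dense}). For uniformly small edge probabilities, the condition reduces to cut convergence (Corollary~\ref{cor:sparse}).
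\item We derive upper tail asymptotics and conditional concentration for homomorphism densities in all convergent dense models (Theorem~\ref{thm:tail}).
\end{enumerate}

\subsection{Graph limit theory: a brief review}

We refer to \cite{Lov,BCCZ} for background. Null sets are ignored throughout, and integrals with no stated domain are over $[0,1]^2$. A \emph{kernel} is a symmetric integrable function on $[0,1]^2$, and a \emph{graphon} is a nonnegative kernel. Let $\W$ be the set of graphons, and $\W_1$ the set of those bounded by one. Let $\M$ be the group of invertible measure-preserving maps of $[0,1]$, and write $f^\psi(x,y)=f(\psi(x),\psi(y))$. Set
\[
\cut f=\sup_{S,T\subseteq[0,1]}\Big|\int_{S\times T}f\Big|,\qquad
\dls(f,g)=\inf_{\psi\in\M}\cut{f-g^\psi}.
\]
We write $f\sim g$ if $\dls(f,g)=0$, and $\tilde f$ for the class of $f$. The quotient $(\tW,\dls)$ is a metric space. It is not compact, but its subspace $\tW_1$ is \cite{LS07}.

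A \emph{step kernel} is constant on the products $S_a\times S_b$ of a finite measurable partition of $[0,1]$. It is a \emph{uniform block kernel} if the parts are intervals of equal length. We identify a symmetric $n\times n$ matrix with a uniform block kernel on the \emph{vertex intervals} $(\frac{i-1}n,\frac in]$, and a graph with its adjacency matrix. For a loopless multigraph $F$ on $[v]$ and $f\in\W_1$, put
\[
t(F,f)=\int_{[0,1]^v}\prod_{ij\in E(F)}f(x_i,x_j)\,dx,
\]
where edges are repeated according to their multiplicity. For simple $F$, this is a continuous function on $\tW_1$.

\begin{definition}[Marked graphon]
A \emph{marked graphon} $\bW$ assigns to each $(x,y)\in[0,1]^2$ a finite Borel measure $\bW(x,y)$ on $[0,1]$, in such a way that
\[
\bW[\varphi](x,y)=\int_0^1\varphi(p)\,\bW(x,y)(dp)
\]
is a kernel for every $\varphi\in C[0,1]$. Its \emph{moments} are the graphons $W^{(k)}=\bW[p^{k-1}]$, $k\ge1$. We set
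\[
\ds(\bW,\bU)=\sum_{k\ge1}2^{-k}\cut{W^{(k)}-U^{(k)}},\qquad
\dls(\bW,\bU)=\inf_{\psi\in\M}\ds(\bW,\bU^\psi),
\]
and write $\bW\sim\bU$ if $\dls(\bW,\bU)=0$.
\end{definition}

The series converges because $W^{(k)}\le W^{(1)}$. Since $|\bW[\varphi]|\le\|\varphi\|_\infty W^{(1)}$, the Weierstrass theorem shows that $\ds(\bV_n,\bW)\to0$ if and only if $\cut{\bV_n[\varphi]-\bW[\varphi]}\to0$ for all $\varphi\in C[0,1]$.

\subsection{A large deviation principle for arbitrary edge probabilities}

An \emph{edge probability matrix} is a symmetric matrix with entries in $[0,1]$ and zero diagonal. For each $n$ in some infinite set of integers, let $P_n=(p_{ij})$ be an $n\times n$ edge probability matrix and let $\rho_n\in(0,1]$. Let $G_n$ be the random graph on $[n]$ that contains each pair $ij$ independently with probability $p_{ij}$. Let $\tP_n$ be the law on $\tW$ of the class of $G_n/\rho_n$, and put
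\[
s_n=\rho_nn^2 .
\]
We say that $\tP_n$ \emph{obeys an LDP} with speed $s_n$ and rate function $J$ if $J:\tW\to[0,\infty]$ is lower semi-continuous and, for all open $\tilde O$ and closed $\tilde F$,
\[
\liminf_{n\to\infty}\frac1{s_n}\log\tP_n(\tilde O)\ge-\inf_{\tilde O}J,\qquad
\limsup_{n\to\infty}\frac1{s_n}\log\tP_n(\tilde F)\le-\inf_{\tilde F}J .
\]

We attach to the model the marked graphon $\bW_n$ given by
\[
\bW_n(x,y)=\frac{p_{ij}}{\rho_n}\,\delta_{p_{ij}}\qquad\text{for }(x,y)\in(\tfrac{i-1}n,\tfrac in]\times(\tfrac{j-1}n,\tfrac jn],
\]
where $\delta_p$ is the unit mass at $p$. It records the expected edges, each marked with its own probability. Its $k$th moment is the matrix $(p_{ij}^k/\rho_n)$.

\begin{definition}[Rate function]
For $\theta\in\R$ and $p\in(0,1]$, let $\ell_\theta(p)=p^{-1}\log(1-p+pe^\theta)$, and let $\ell_\theta(0)=e^\theta-1$. For a finite measure $\nu$ on $[0,1]$, put
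\[
\Lambda_\nu(\theta)=\int_0^1\ell_\theta\,d\nu,\qquad
\Lambda^*_\nu(u)=\sup_{\theta\in\R}\big(\theta u-\Lambda_\nu(\theta)\big).
\]
For a marked graphon $\bW$ and $f\in\W$, define
\[
I_\bW(f)=\frac12\int\Lambda^*_{\bW(x,y)}\big(f(x,y)\big)\,dx\,dy,\qquad
J_\bW(\tilde f)=\inf\{I_\bU(g):\bU\sim\bW,\ g\sim f\}.
\]
\end{definition}

Let $h_p(u)=u\log\frac up+(1-u)\log\frac{1-u}{1-p}$, with $h_p(u)=\infty$ for $u>1$ and the usual conventions at zero and one. This is the Legendre transform of $\log(1-p+pe^\theta)$. Hence
\begin{equation}\label{eq:special}
\Lambda^*_{\rho^{-1}p\,\delta_p}(u/\rho)=\frac{h_p(u)}\rho,\qquad
\Lambda^*_{w\delta_0}(u)=u\log\frac uw-u+w .
\end{equation}
We show in Section~\ref{sec:prelim} that the infimum defining $J_\bW$ is attained, and that
\begin{equation}\label{eq:envelope}
J_\bW(\tilde f)=\sup_{\eta>0}\ \inf\{I_\bW(g):\dls(g,f)\le\eta\}.
\end{equation}
When $\bW$ is constant, this gives $J_\bW(\tilde f)=I_\bW(f)$, since $I_\bW$ is then invariant under $\M$ and is lower semi-continuous (Lemma~\ref{lem:dual}).

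\begin{theorem}\label{thm:main}
Suppose that $n\rho_n\to\infty$.
\begin{enumerate}
\item[(a)] If $\dls(\bW_n,\bW)\to0$ for a marked graphon $\bW$, then $\tP_n$ obeys an LDP with speed $s_n$ and rate function $J_\bW$. This rate function has compact level sets.
\item[(b)] If $\tP_n$ obeys an LDP with speed $s_n$ and any rate function, then $\bW_n$ converges in $\dls$ to a marked graphon.
\item[(c)] Two marked graphons satisfy $J_\bW=J_\bU$ if and only if $\bW\sim\bU$.
\end{enumerate}
\end{theorem}

Two propositions complete the picture. The first says which rate functions occur. The second covers the densities that the theorem leaves out.

\begin{proposition}\label{prop:range}
If $\rho_n\to0$ and $n\rho_n\to\infty$, then every marked graphon is the limit of $\bW_n$ for some choice of $P_n$. If $\rho_n=1$, the possible limits are exactly the $\bW$ with $\int_0^1p^{-1}\,\bW(x,y)(dp)\le1$ almost everywhere.
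\end{proposition}

\begin{proposition}\label{prop:bounded}
Suppose that $s_n\to\infty$ and $\liminf n\rho_n<\infty$. Then $\tP_n$ obeys an LDP with speed $s_n$ if and only if $\|P_n\|_1=o(\rho_n)$. In that case the rate function is infinite except at the zero graphon.
\end{proposition}

\subsection{Dense and sparse graphs}

When $\rho_n=1$, the measures $\tP_n$ are carried by the closed set $\tW_1$. An LDP on $\tW$ is then equivalent to one on $\tW_1$, the rate function being infinite outside $\tW_1$ \cite[Lemma 4.1.5]{DZ}. For $W_0\in\W_1$, let
\[
J_{W_0}(\tilde f)=\sup_{\eta>0}\ \inf\Big\{\frac12\int h_{W_0(x,y)}(g(x,y))\,dx\,dy:\ \dls(g,f)\le\eta\Big\}.
\]
For a block graphon $W_0$, this is the rate function of \cite{BCGPS}.

\begin{corollary}\label{cor:dense}
Let $\rho_n=1$.
\begin{enumerate}
\item[(i)] $\tP_n$ obeys an LDP with speed $n^2$ if and only if $t(F,P_n)$ converges for every loopless multigraph $F$.
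\item[(ii)] Let $W_0\in\W_1$ be arbitrary. Then $\tP_n$ obeys an LDP with speed $n^2$ and rate function $J_{W_0}$ if and only if $\inf_{\psi\in\M}\|P_n^\psi-W_0\|_1\to0$.
\end{enumerate}
\end{corollary}

Thus simple graphs $F$ govern the law of large numbers, and multigraphs govern the LDP. The next example shows that the difference is real even for probabilities bounded away from zero and one.

\begin{example}
If all off-diagonal entries of $P_n$ equal $\frac12$, then $\bW_n\to\frac12\delta_{1/2}$. If instead they equal $\frac14$ or $\frac34$ in a quasirandom pattern of density $\frac12$, then $\bW_n\to\frac18\delta_{1/4}+\frac38\delta_{3/4}$. In both cases $P_n\to\frac12$ in the cut norm, and an LDP holds. The rates of the constant graphon $1$ are $\frac14\log4$ and $\frac14\log\frac{16}3$, respectively. Alternating between the two models gives a sequence with a law of large numbers and no LDP.
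\end{example}

\begin{corollary}\label{cor:sparse}
Suppose that $n\rho_n\to\infty$ and $\sum_{i<j}p_{ij}^2=o(s_n)$. Then $\tP_n$ obeys an LDP with speed $s_n$ if and only if $P_n/\rho_n$ converges in $\dls$ to a graphon $W_0$. The rate function is
\[
\tilde f\mapsto\sup_{\eta>0}\ \inf\Big\{\frac12\int\Big(g\log\frac g{W_0}-g+W_0\Big):\ \dls(g,f)\le\eta\Big\}.
\]
\end{corollary}

\subsection{LDP for homomorphism densities and the associated variational problem}

Let $\rho_n=1$ and $\dls(\bW_n,\bW)\to0$. Fix a simple graph $H$, and define
\[
t_{\max}=\sup\{t(H,f):J_\bW(\tilde f)<\infty\},\qquad
\phi(t)=\inf\{J_\bW(\tilde f):f\in\W_1,\ t(H,f)\ge t\}.
\]

\begin{theorem}\label{thm:tail}
For every $t<t_{\max}$,
\[
-\lim_{n\to\infty}\frac1{n^2}\log\pr\big(t(H,G_n)\ge t\big)=\phi(t)=\inf\{I_\bW(g):g\in\W_1,\ t(H,g)\ge t\}.
\]
The set $\tilde F^\star$ of minimizers in the definition of $\phi(t)$ is nonempty and compact. For each $\ve>0$ there is $C>0$ such that, for all large $n$,
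\[
\pr\big(\dls(G_n,\tilde F^\star)\ge\ve\ \big|\ t(H,G_n)\ge t\big)\le e^{-Cn^2}.
\]
\end{theorem}

For block models, the corresponding result is in \cite{BCGPS}.

\subsection{History and related work}\label{sec:history}

After \cite{CV}, Dhara and Sen \cite{DS} treated base graphons bounded away from zero and one, and \cite{BCGPS} treated rational block graphons that may take these values. Greb\'ik and Pikhurko \cite{GP} allowed arbitrary block proportions and simplified the rate function. They also studied graphs with random vertex labels, whose edges are dependent; that model is not our subject.

Markering \cite{Mar} proved the LDP when $\log P_n$ and $\log(1-P_n)$ converge in $L^1$. He asked for a common generalization of his theorem and the block theorem, and whether the LDP might fail for some base graphons. Dupuis and Medvedev \cite{DM} allow an arbitrary $W_0\in\W_1$ when $p_{ij}$ is the average of $W_0$ over the corresponding square. They work with directed graphs and remark on the undirected case. Each of these undirected models with independent edges falls under the ``if'' direction of Corollary~\ref{cor:dense}(ii). We know of no earlier necessary condition, and no earlier LDP for general sequences that converge only in a cut sense.

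Dupuis and Medvedev also discuss rescaled sparse graphs. They observe that the lower bound carries over to the cut norm, whereas their upper bound uses compactness of the space of bounded graphons. The limit theory of rescaled sparse graphs is due to Borgs, Chayes, Cohn and Zhao \cite{BCCZ}, following Bollob\'as and Riordan \cite{BR}. Mehrdad \cite{Meh} developed an $L\log L$ version and related it to the relative entropy of sparse Erd\H os--R\'enyi graphs.

Measure-valued graphons were introduced by Lov\'asz and Szegedy \cite{LS10} and developed in \cite{KLS,ADW}. Dionigi and Zucal \cite{DiZ} prove an LDP in which such a graphon is the random object, generated by i.i.d.\ edge weights. Here it describes the deterministic edge probabilities.

Several ingredients of our proofs have earlier sources. The lower bound uses the change of measure of \cite{CV}. The compactness lemma combines the weak regularity argument of \cite{FK}, the martingale argument of \cite{LS07}, and the uniform upper regularity of \cite[Appendix C]{BCCZ}. The upper bound splits a conditioned product measure into few pieces, in the spirit of \cite{Eld,Aus,KS}. The last step in the proof of Theorem~\ref{thm:main}(c) adapts the proof that overlay functionals determine a graphon, for which see \cite{BCLSV}, \cite[Chapter 12]{Lov} and, in the measure-valued case, \cite{Zuc}. The new point there is that the rate function reveals all overlay functionals of $\bW$, although it tests each edge only against the one-parameter family $\ell_\theta$.

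\medskip
\noindent\textbf{Outline:} Section~\ref{sec:ldp} proves Theorem~\ref{thm:main}(a), and Section~\ref{sec:converse} proves parts (b) and (c). Section~\ref{sec:apps} derives the corollaries and Theorem~\ref{thm:tail}. Section~\ref{sec:open} lists open questions. The Appendix contains the proofs of the compactness lemma and of Propositions~\ref{prop:range} and~\ref{prop:bounded}.

\section{Large deviation principle}\label{sec:ldp}

For $n\times n$ edge probability matrices $P=(p_{ij})$ and $Q=(q_{ij})$, let $\cH_P(Q)=\sum_{i<j}h_{p_{ij}}(q_{ij})$. By \eqref{eq:special},
\begin{equation}\label{eq:HI}
\cH_{P_n}(Q)=s_n\,I_{\bW_n}(Q/\rho_n).
\end{equation}

\subsection{Preliminaries}\label{sec:prelim}

For a finite measurable partition $\cP$ of $[0,1]$, a \emph{cell} is a product of two parts. We write $g_\cP$ for the function obtained by averaging $g$ over each cell.

\begin{definition}
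A sequence of graphons $(g_n)$ is \emph{upper regular} if for every $\ve>0$ there is $M$ such that, for every $k$,
\begin{equation}\label{eq:ur}
\limsup_{n\to\infty}\ \sup_{|\cP|\le k}\int\big((g_n)_\cP-M\big)_+\le\ve .
\end{equation}
\end{definition}

The case $k=1$ shows that such a sequence is bounded in $L^1$. We use three simple facts.
\begin{enumerate}
\item[(U1)] A sequence that converges in $\dls$ to a graphon $g$ is upper regular. Indeed, $\|(g_n)_\cP-(g^{\psi})_\cP\|_1\le k^2\cut{g_n-g^{\psi}}$, and $\int((g^\psi)_\cP-M)_+\le\int(g-M)_+$ by Jensen's inequality.
\item[(U2)] Suppose that for every $\ve>0$ we can write $g_n\le Cu_n+r_n$ for large $n$, with $C$ a constant, $(u_n)$ upper regular, $r_n\ge0$ and $\limsup\|r_n\|_1\le\ve$. Then $(g_n)$ is upper regular, since $((g_n)_\cP-CM)_+\le C((u_n)_\cP-M)_++(r_n)_\cP$.
\item[(U3)] If $R$ is a union of cells of $\cP$, then $\int_Rg\le M|R|+\int(g_\cP-M)_+$.
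\end{enumerate}
The next lemma is proved in the Appendix.

\begin{lemma}[Compactness]\label{lem:compact}
Let $\bV_n$ be marked graphons and $g_n$ graphons, and suppose that $(V_n^{(1)})$ and $(g_n)$ are upper regular. Along a subsequence, there are $\psi_n\in\M$, a marked graphon $\bU$ and a graphon $g$ such that
\[
\ds(\bV_n^{\psi_n},\bU)\to0\qquad\text{and}\qquad\cut{g_n^{\psi_n}-g}\to0.
\]
If $\bV_n=\bW_n$ and $g_n=0$, then the $\psi_n$ can be taken to be permutations of the vertex intervals.
\end{lemma}

We turn to the rate function. Let $\dot\ell_\theta(p)=\partial_\theta\ell_\theta(p)=e^\theta/(1-p+pe^\theta)$. Both $\ell$ and $\dot\ell$ are jointly continuous on $\R\times[0,1]$, and $\dot\ell$ is nondecreasing in $\theta$. So $\Lambda_\nu$ is convex and continuously differentiable, with $\Lambda_\nu(0)=0$ and $\Lambda_\nu'(0)=|\nu|$, the total mass of $\nu$. Since $\ell_\theta\le e^\theta-1$,
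\begin{equation}\label{eq:young}
\Lambda_\nu^*(u)\ge\theta u-(e^\theta-1)|\nu|\qquad\text{for all }\theta\in\R.
\end{equation}

Let $\varphi_\theta(p)$ be jointly continuous and let $\Theta$ be a bounded kernel. We write $\bW[\varphi_\Theta]$ for the kernel $(x,y)\mapsto\bW[\varphi_{\Theta(x,y)}](x,y)$. It has two continuity properties.
\begin{enumerate}
\item[(C1)] If $\Theta_j\to\Theta$ almost everywhere with a uniform bound, then $\bW[\varphi_{\Theta_j}]\to\bW[\varphi_\Theta]$ in $L^1$, by dominated convergence. Every bounded kernel is such a limit of uniform block kernels, for instance of its dyadic averages.
\item[(C2)] If $\Theta$ is a step kernel with values $(\theta_{ab})$, then splitting into cells gives
\[
\cut{\bV[\varphi_\Theta]-\bW[\varphi_\Theta]}\le\sum_{a,b}\cut{\bV[\varphi_{\theta_{ab}}]-\bW[\varphi_{\theta_{ab}}]}.
\]
The right side does not depend on the partition, and it tends to zero as $\bV\to\bW$ in $\ds$. In the same way, $|\int\Theta w|\le\cut w\sum_{a,b}|\theta_{ab}|$ for every kernel $w$.
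\end{enumerate}
The \emph{tilt} of $\bW$ by $\Theta$ is the graphon $\cT_\Theta\bW=\bW[\dot\ell_\Theta]$. At $u=\Lambda'_\nu(\theta)$, the supremum defining $\Lambda_\nu^*(u)$ is attained at $\theta$. Therefore
\begin{equation}\label{eq:tilt}
2I_\bW(\cT_\Theta\bW)=\int\bW[\Theta\dot\ell_\Theta-\ell_\Theta].
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\bW$ be a marked graphon and $f\in\W$.
\begin{enumerate}
\item[(i)] We have $2I_\bW(f)=\sup_\Theta\int(\Theta f-\bW[\ell_\Theta])$, where $\Theta$ ranges over step kernels. In particular, $I_\bW(f)$ is jointly lower semi-continuous in $(\bW,f)$ with respect to $\ds$ and $\cut\cdot$.
\item[(ii)] If $I_\bW(f)<\infty$ and $\ve>0$, there is a step kernel $\Theta$ with $\|\cT_\Theta\bW-f\|_1<\ve$ and $I_\bW(\cT_\Theta\bW)<I_\bW(f)+\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point $(x,y)$, abbreviate $\Lambda=\Lambda_{\bW(x,y)}$ and $u=f(x,y)$. Let $\Theta_M(x,y)$ be the smallest maximizer of $\theta u-\Lambda(\theta)$ on $[-M,M]$. This is measurable, since for $-M\le\theta<M$ we have $\Theta_M(x,y)\le\theta$ exactly when $\Lambda'(\theta)\ge u$. The maximum is nonnegative and increases to $\Lambda^*(u)$ as $M\to\infty$. Monotone convergence gives the formula in (i) with bounded kernels, and (C1) lets us restrict to step kernels. By (C2), each term in the supremum is continuous in $(\bW,f)$.

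For (ii), let $f_M=\cT_{\Theta_M}\bW$. Then $f_M(x,y)$ is the point of $[\Lambda'(-M),\Lambda'(M)]$ nearest to $u$. It lies between $u$ and $\Lambda'(0)=W^{(1)}(x,y)$, where the nonnegative convex function $\Lambda^*$ vanishes. Hence $I_\bW(f_M)\le I_\bW(f)$ and $f_M\le f+W^{(1)}$. Wherever $\Lambda^*(u)<\infty$, the number $u$ lies in the closure of the range of $\Lambda'$, as otherwise $\theta u-\Lambda(\theta)$ would grow linearly in one direction. So $f_M\to f$ almost everywhere, and hence in $L^1$. Fix a large $M$, and replace $\Theta_M$ by a step kernel using (C1) and \eqref{eq:tilt}.
\end{proof}

The next two lemmas bound $J_\bW$ from the two sides.

\begin{lemma}\label{lem:liminf}
Suppose that $\dls(\bV_n,\bW)\to0$ and $\liminf I_{\bV_n}(g_n)=a<\infty$. Then a subsequence of $(g_n)$ converges in $\dls$ to a graphon $g$ such that $I_\bU(g)\le a$ for some $\bU\sim\bW$. In particular, $J_\bW(\tilde g)\le a$.
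\end{lemma}

\begin{proof}
Pass to a subsequence along which $I_{\bV_n}(g_n)\to a$. By (U1), $(V_n^{(1)})$ is upper regular. For $\theta>0$, inequality \eqref{eq:young} gives
\[
g_n\le\theta^{-1}e^\theta\,V_n^{(1)}+\theta^{-1}\Lambda^*_{\bV_n}(g_n),
\]
and the $L^1$ norm of the last term tends to $2a/\theta$. As $\theta$ is arbitrary, $(g_n)$ is upper regular by (U2). Take $\psi_n$, $\bU$ and $g$ from Lemma~\ref{lem:compact}. Then $\bU\sim\bW$. Applying $\psi_n$ to both $\bV_n$ and $g_n$ leaves $I_{\bV_n}(g_n)$ unchanged, so Lemma~\ref{lem:dual}(i) gives $I_\bU(g)\le a$.
\end{proof}

Taking $\bV_n\sim\bW$ for all $n$, we see that the infimum defining $J_\bW$ is attained and that $J_\bW$ has compact level sets. In particular, it is lower semi-continuous.

\begin{lemma}\label{lem:recovery}
If $J_\bW(\tilde f)<\infty$ and $\ve>0$, there is a uniform block kernel $\Theta$ with
\begin{equation}\label{eq:recovery}
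\dls(\cT_\Theta\bW,f)<\ve\qquad\text{and}\qquad I_\bW(\cT_\Theta\bW)<J_\bW(\tilde f)+\ve .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $J_\bW$ and Lemma~\ref{lem:dual}(ii), there are $\bU\sim\bW$ and a step kernel $\Theta$ such that \eqref{eq:recovery} holds with $\bU$ in place of $\bW$. Choose $\psi_j$ with $\ds(\bW^{\psi_j},\bU)\to0$. By (C2) and \eqref{eq:tilt}, for large $j$ it also holds with $\bW^{\psi_j}$ in place of $\bW$. Equivalently, it holds for $\bW$ and the kernel $\Theta^{\psi_j^{-1}}$. By (C1) and \eqref{eq:tilt}, we may replace this kernel by a uniform block kernel.
\end{proof}

Lemma~\ref{lem:recovery} and Lemma~\ref{lem:liminf} with $\bV_n=\bW$ together prove \eqref{eq:envelope}. We also need the following standard law of large numbers.

\begin{lemma}\label{lem:lln}
Suppose that $n\rho_n\to\infty$, and let $Q_n$ be edge probability matrices with $\|Q_n\|_1=O(\rho_n)$. If $G_n'$ has independent edges with probabilities $Q_n$, then $\cut{G_n'-Q_n}/\rho_n\to0$ in probability.
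\end{lemma}

\begin{proof}
The cut norm of a matrix is attained on unions of vertex intervals. For $S,T\subseteq[n]$, the quantity $\sum_{i\in S,j\in T}(G'_n-Q_n)_{ij}$ is a sum of independent centered variables bounded by $2$, with total variance $O(s_n)$. By Bernstein's inequality, its absolute value exceeds $\ve s_n$ with probability at most $2e^{-cs_n}$, where $c>0$ does not depend on $n$, $S$ or $T$. There are $4^n$ pairs $(S,T)$, and $s_n/n\to\infty$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a), lower bound]
Let $\tilde O$ be open, let $\tilde f\in\tilde O$ satisfy $J_\bW(\tilde f)<\infty$, and let $\ve>0$. It suffices to show that every subsequence has a further subsequence along which
\begin{equation}\label{eq:lowergoal}
\liminf\frac1{s_n}\log\tP_n(\tilde O)\ge-J_\bW(\tilde f)-\ve .
\end{equation}
Permuting the vertices does not change $\tP_n$, and replacing $\bW$ by an equivalent marked graphon does not change $J_\bW$. By (U1) and Lemma~\ref{lem:compact}, we may therefore assume that $\ds(\bW_n,\bW)\to0$. Lemma~\ref{lem:recovery} provides a uniform block kernel $\Theta$ such that $g=\cT_\Theta\bW$ satisfies $\tilde g\in\tilde O$ and $I_\bW(g)<J_\bW(\tilde f)+\ve$.

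Let $\Theta_n$ be the $n\times n$ matrix with entries $\vartheta_{ij}=\Theta(i/n,j/n)$. It is a step kernel with the same array of values as $\Theta$, and $\Theta_n\to\Theta$ almost everywhere. For jointly continuous $\varphi$, properties (C2) and (C1) give
\begin{equation}\label{eq:tiltconv}
\cut{\bW_n[\varphi_{\Theta_n}]-\bW[\varphi_\Theta]}\le\cut{\bW_n[\varphi_{\Theta_n}]-\bW[\varphi_{\Theta_n}]}+\|\bW[\varphi_{\Theta_n}]-\bW[\varphi_\Theta]\|_1\to0 .
\end{equation}
The matrix $Q_n=\rho_n\cT_{\Theta_n}\bW_n$ has entries $p_{ij}e^{\vartheta_{ij}}/(1-p_{ij}+p_{ij}e^{\vartheta_{ij}})$, so it is an edge probability matrix. By \eqref{eq:tiltconv}, \eqref{eq:tilt} and \eqref{eq:HI},
\[
\cut{Q_n/\rho_n-g}\to0\qquad\text{and}\qquad\cH_{P_n}(Q_n)/s_n\to I_\bW(g).
\]

Let $\beta_n$ be the probability that a graph with independent edges of probabilities $Q_n$, divided by $\rho_n$, has its class in $\tilde O$. Lemma~\ref{lem:lln} shows that $\beta_n\to1$. The relative entropy of this random graph with respect to $G_n$ is $\cH_{P_n}(Q_n)$. The data processing inequality then gives
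\[
\cH_{P_n}(Q_n)\ge h_{\tP_n(\tilde O)}(\beta_n)\ge-\beta_n\log\tP_n(\tilde O)-\log2 ,
\]
and \eqref{eq:lowergoal} follows.
\end{proof}

\subsection{Upper bound}

Since $\tW$ is not compact, we cannot reduce the upper bound to balls by a finite covering. Instead we show that any event which is not too unlikely contains a graph close to a matrix of nearly the right entropy.

\begin{lemma}\label{lem:localize}
Let $G$ be a random graph on $[n]$ with independent edges of probabilities $P$. Let $A$ be a set of graphs with $\pr(G\in A)=e^{-L}>0$, and let $m=\E[\,|E(G)|\mid G\in A]$. For every integer $K\ge1$, there are a graph $\Gamma\in A$ and an edge probability matrix $Q$ such that
\[
\cH_P(Q)\le L+3nK\qquad\text{and}\qquad n^2\cut{\Gamma-Q}\le8\sqrt{m\,(L/K+3n)} .
\]
\end{lemma}

\begin{proof}
Let $B$ be any set of graphs of positive probability. For real numbers $\theta_{ij}$, Jensen's inequality gives
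\begin{equation}\label{eq:jensen}
\sum_{i<j}\theta_{ij}\,\E[G_{ij}\mid G\in B]\le\sum_{i<j}\log(1-p_{ij}+p_{ij}e^{\theta_{ij}})-\log\pr(G\in B).
\end{equation}
Optimizing over the $\theta_{ij}$ yields the classical bound (see \cite{Csi})
\begin{equation}\label{eq:csiszar}
\cH_P\big(\E[G\mid G\in B]\big)\le-\log\pr(G\in B).
\end{equation}

Let $X$ have the law of $G$ conditioned on $A$. We define partitions $\cF_0,\cF_1,\dots$ of the support of $X$, starting from the trivial one. Given $\cF_t$, put $Q_t=\E[X\mid\cF_t]$. In a fixed ordering, let $(S,T,\sigma)$ be the first triple of two vertex sets and a sign such that
\[
n^2\cut{X-Q_t}=\sigma\sum_{i\in S,\,j\in T}(X-Q_t)_{ij}.
\]
Obtain $\cF_{t+1}$ by splitting each part of $\cF_t$ according to this triple. There are $2\cdot4^n\le e^{3n}$ triples, so $|\cF_t|\le e^{3nt}$.

By \eqref{eq:csiszar}, on a part $B$ of $\cF_t$ we have
\begin{equation}\label{eq:cell}
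\cH_P(Q_t)\le L-\log\pr(X\in B).
\end{equation}
The entropy of $\cF_t$ is at most $\log|\cF_t|$, so $0\le\E\cH_P(Q_t)\le L+3nt$. Hence there is $t<K$ with
\[
\E\cH_P(Q_{t+1})-\E\cH_P(Q_t)\le D:=L/K+3n .
\]

Write $a_{ij}$ and $b_{ij}$ for the entries of $Q_t$ and $Q_{t+1}$, so that $\E[b_{ij}\mid\cF_t]=a_{ij}$. On a part where $a_{ij}\in\{0,1\}$ we have $b_{ij}=a_{ij}$. On any other part, $0<p_{ij}<1$, and the bound $h_p''(u)\ge1/u$ gives, with indices suppressed,
\[
h_p(b)\ge h_p(a)+h_p'(a)(b-a)+\frac{(b-a)^2}{2(a+b)} .
\]
The linear term has conditional mean zero. With the convention $0/0=0$, the Cauchy--Schwarz inequality therefore gives
\[
\Big(\E\sum_{i<j}|b_{ij}-a_{ij}|\Big)^2\le\E\sum_{i<j}\frac{(b_{ij}-a_{ij})^2}{2(a_{ij}+b_{ij})}\cdot\E\sum_{i<j}2(a_{ij}+b_{ij})\le4mD .
\]
The triple $(S,T,\sigma)$ and the matrix $Q_t$ are $\cF_{t+1}$-measurable. Thus
\[
n^2\,\E\cut{X-Q_t}=\E\Big[\sigma\sum_{i\in S,\,j\in T}(b_{ij}-a_{ij})\Big]\le4\sqrt{mD}.
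\]

By Markov's inequality, $n^2\cut{X-Q_t}\le8\sqrt{mD}$ with probability at least $\frac12$. The parts $B$ of $\cF_t$ with $\pr(X\in B)<e^{-3nK}$ have total probability at most $e^{-3n}<\frac12$. So some outcome satisfies the cut norm bound and lies outside these parts. Let $\Gamma$ and $Q$ be the values of $X$ and $Q_t$ at this outcome, and apply \eqref{eq:cell}.
\end{proof}

We use the lemma for $G_n$ and sets $A_n$ whose parameters $L_n$ and $m_n$ are $O(s_n)$. Since $n\rho_n\to\infty$, the choice $K=\lceil\sqrt{n\rho_n}\,\rceil$ and \eqref{eq:HI} give $\Gamma_n\in A_n$ and $Q_n$ with
\begin{equation}\label{eq:localized}
I_{\bW_n}(Q_n/\rho_n)\le L_n/s_n+o(1)\qquad\text{and}\qquad\cut{\Gamma_n-Q_n}/\rho_n\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a), upper bound]
Let $\tilde F$ be closed, and let $A_n$ be the set of graphs $\Gamma$ on $[n]$ such that the class of $\Gamma/\rho_n$ lies in $\tilde F$. Put $L_n=-\log\tP_n(\tilde F)$ and $a=\liminf L_n/s_n$. We must show that $\inf_{\tilde F}J_\bW\le a$. We may assume that $a<\infty$ and pass to a subsequence with $L_n/s_n\to a$.

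Inequality \eqref{eq:jensen} with all $\theta_{ij}=1$ gives $m_n\le L_n+(e-1)\sum_{i<j}p_{ij}$. This is $O(s_n)$, because $\|W_n^{(1)}\|_1$ converges. Take $\Gamma_n$ and $Q_n$ as in \eqref{eq:localized}. By Lemma~\ref{lem:liminf}, a subsequence of $Q_n/\rho_n$ converges in $\dls$ to a graphon $g$ with $J_\bW(\tilde g)\le a$. Along it, $\Gamma_n/\rho_n$ has the same limit. Since $\tilde F$ is closed, $\tilde g\in\tilde F$.
\end{proof}

\section{The converse}\label{sec:converse}

\subsection{The rate function determines the limit}

For a step kernel $\Theta$, define
\[
\tau_\Theta(g)=\sup_{\psi\in\M}\int\Theta^\psi g,\qquad
\Phi_\bW(\Theta)=\sup_{\psi\in\M}\int\bW[\ell_{\Theta^\psi}].
\]
These are unchanged when an element of $\M$ is applied to $g$ or $\bW$. By (C2), they are continuous in $g$ and $\bW$ for $\cut\cdot$ and $\ds$. So they depend only on the classes of $g$ and $\bW$.

\begin{lemma}\label{lem:legendre}
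For every step kernel $\Theta$, we have $\Phi_\bW(\Theta)=\sup_{g\in\W}\big(\tau_\Theta(g)-2J_\bW(\tilde g)\big)$.
\end{lemma}

\begin{proof}
By the definitions, the right side equals
\[
\sup_{\bU\sim\bW}\ \sup_{\psi\in\M}\ \sup_{g\in\W}\Big(\int\Theta^\psi g-2I_\bU(g)\Big).
\]
The innermost supremum is at most $\int\bU[\ell_{\Theta^\psi}]$ by Lemma~\ref{lem:dual}(i). By \eqref{eq:tilt}, this value is attained at $g=\cT_{\Theta^\psi}\bU$. The whole expression is therefore $\sup_{\bU\sim\bW}\Phi_\bU(\Theta)=\Phi_\bW(\Theta)$.
\end{proof}

For symmetric measurable functions $w,B:[0,1]^2\to\R^R$, with $w$ integrable and $B$ bounded, the \emph{overlay} is
\[
\cC(w,B)=\sup_{\psi\in\M}\int\langle w,B^\psi\rangle=\sup_{\psi\in\M}\int\langle w^\psi,B\rangle .
\]
The next lemma removes the restriction to the family $\ell_\theta$, by mixing its members on a fine scale.

\begin{lemma}\label{lem:overlay}
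Suppose that $J_\bW=J_\bU$. Let $\theta_1,\dots,\theta_R\in\R$, and put $w=(\bW[\ell_{\theta_r}])_{r\le R}$ and $u=(\bU[\ell_{\theta_r}])_{r\le R}$. Then $\cC(w,B)=\cC(u,B)$ for all bounded $B$.
\end{lemma}

\begin{proof}
Let $Z=\{0,\mathbf e_1,\dots,\mathbf e_R\}$ consist of the origin and the standard basis of $\R^R$. First let $B=(B_r)$ be a step function with values in $Z$. Since $\ell_0=0$, we have $\cC(w,B)=\Phi_\bW(\sum_r\theta_rB_r)$, and likewise for $u$. The claim follows from Lemma~\ref{lem:legendre}.

Next let $B$ take values in the convex hull of $Z$. Average $B$ over the squares of the $n\times n$ grid and set the diagonal to zero. The resulting matrices tend to $B$ in $L^1$. Replace each entry above the diagonal by an independent random element of $Z$ having that entry as its mean, and extend by symmetry. Each coordinate is then a random graph with independent edges. By Lemma~\ref{lem:lln} with $\rho_n=1$, there are thus $Z$-valued step functions $B^n$ with $\cut{B^n_r-B_r}\to0$ for all $r$. If $w'$ is a step function close to $w$ in $L^1$, then (C2) gives
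\[
|\cC(w,B^n)-\cC(w,B)|\le\sum_r\|w_r-w_r'\|_1+C(w')\sum_r\cut{B_r^n-B_r}.
\]
Hence $\cC(w,B^n)\to\cC(w,B)$. The same holds for $u$, which proves the claim for this $B$.

Taking $B$ constant shows that $\int w=\int u$. Finally, every bounded $B$ can be written as $cB'+b$, where $c>0$, $b\in\R^R$, and $B'$ takes values in the convex hull of $Z$. Since $\cC(w,cB'+b)=c\,\cC(w,B')+\langle\int w,b\rangle$, the claim holds in general.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $\cC(w,B)=\cC(u,B)$ for all bounded $B$, then there are $\psi_j\in\M$ with $u^{\psi_j}\to w$ in $L^1$.
\end{lemma}

\begin{proof}
The function $\Xi(v)=\sqrt{1+|v|^2}$ is strictly convex and has bounded gradient. So
\[
D(v',v)=\Xi(v')-\Xi(v)-\langle\nabla\Xi(v),v'-v\rangle
\]
is continuous, and positive for $v'\ne v$. Take $B=\nabla\Xi(w)$. Since $\cC(u,B)=\cC(w,B)\ge\int\langle w,B\rangle$,
\[
0\le\inf_{\psi\in\M}\int D(u^\psi,w)=\int\Xi(u)-\int\Xi(w)-\cC(u,B)+\int\langle w,B\rangle\le\int\Xi(u)-\int\Xi(w).
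\]
Exchanging the roles of $u$ and $w$ shows that the right side is zero. Hence $\int D(u^{\psi_j},w)\to0$ for some sequence $\psi_j$.

On each compact set $\{|v|,|v'|\le M,\ |v-v'|\ge\ve\}$, the function $D$ has a positive minimum. Also, the distribution of $u^{\psi_j}$ does not depend on $j$. It follows that $u^{\psi_j}\to w$ in measure, and then in $L^1$ by uniform integrability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Equivalent marked graphons have the same rate function by definition. Conversely, suppose that $J_\bW=J_\bU$.

The functions $\ell_\theta$ span a dense subspace of $C[0,1]$. Indeed, for $z=e^\theta-1\in(-1,1)$,
\[
\ell_\theta(p)=\sum_{k\ge1}\frac{(-1)^{k-1}z^k}k\,p^{k-1}.
\]
A signed measure that annihilates every $\ell_\theta$ therefore has vanishing moments, and so it is zero.

Given $k$ and $\ve$, choose $\theta_1,\dots,\theta_R$ so that each of $1,p,\dots,p^{k-1}$ is uniformly within $\ve$ of the span of the $\ell_{\theta_r}$. Lemmas~\ref{lem:overlay} and~\ref{lem:rigid} provide $\psi_j$ such that $\bU^{\psi_j}[\varphi]\to\bW[\varphi]$ in $L^1$ for all $\varphi$ in this span. With $C=\|W^{(1)}\|_1+\|U^{(1)}\|_1$, we get
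\[
\limsup_{j\to\infty}\|(U^{(i)})^{\psi_j}-W^{(i)}\|_1\le C\ve\qquad\text{for }i\le k.
\]
Thus $\dls(\bW,\bU)\le C(\ve+2^{-k})$. Since $k$ and $\ve$ are arbitrary, $\bW\sim\bU$.
\end{proof}

\subsection{An LDP forces convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $J$ be the rate function. We first show that $(W_n^{(1)})$ is upper regular. The upper bound for the whole space gives $\inf J=0$. Fix $\eta>0$, and choose $f$ with $J(\tilde f)<\eta$. By the lower bound and a diagonal argument, there are $\ve_n\to0$ such that
\[
A_n=\{\Gamma:\dls(\Gamma/\rho_n,f)<\ve_n\}
\]
has probability at least $e^{-\eta s_n}$ for all large $n$. Every graph in $A_n$ has $O(s_n)$ edges. So \eqref{eq:localized} provides $Q_n$ with $\dls(Q_n/\rho_n,f)\to0$ and $\limsup I_{\bW_n}(Q_n/\rho_n)\le\eta$. Inequality \eqref{eq:young} with $\theta=-\log2$ gives
\[
W_n^{(1)}\le2Q_n/\rho_n+2\Lambda^*_{\bW_n}(Q_n/\rho_n).
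\]
The first term is upper regular by (U1), and the second has $L^1$ norm at most $4\eta+o(1)$. As $\eta$ is arbitrary, (U2) shows that $(W_n^{(1)})$ is upper regular.

By Lemma~\ref{lem:compact}, every subsequence of $(\bW_n)$ has a further subsequence that converges in $\dls$. If $\bW$ is such a limit, part (a) gives an LDP with rate function $J_\bW$ along that subsequence. On a metric space, the rate function of an LDP is unique \cite[Lemma 4.1.4]{DZ}, so $J_\bW=J$. By part (c), all subsequential limits are equivalent. Hence the whole sequence converges.
\end{proof}

\section{Dense graphs, sparse graphs, and upper tails}\label{sec:apps}

\subsection{Proofs of Corollaries~\ref{cor:dense} and~\ref{cor:sparse}}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
(i) By Theorem~\ref{thm:main}, we must show that $\bW_n$ converges exactly when all multigraph densities do. This equivalence is known in the theory of decorated graphs \cite{LS10,ADW}, and we include a short proof. Since $W_n^{(1)}\le1$, Lemma~\ref{lem:compact} shows that every subsequence of $(\bW_n)$ has a convergent subsequence, and each limit satisfies $W^{(1)}\le1$.

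If the pair $ij$ has multiplicity $k_{ij}$ in $F$, set
\[
t(F,\bW)=\int_{[0,1]^v}\prod_{i<j:\ k_{ij}\ge1}W^{(k_{ij})}(x_i,x_j)\,dx,
\]
so that $t(F,\bW_n)=t(F,P_n)$. When all moments are bounded by one, replacing the factors one at a time gives $|t(F,\bW)-t(F,\bU)|\le\sum\cut{W^{(k_{ij})}-U^{(k_{ij})}}$. Thus convergence of $\bW_n$ implies convergence of the densities. It remains to show that two limits $\bW$ and $\bU$ with the same densities are equivalent.

Fix $k$. Draw $N$ independent uniform points and sort them as $x_1<\dots<x_N$. Independently give each pair $ij$ the color $r\in[k]$ with probability $W^{(r)}(x_i,x_j)/k$, and no color with the remaining probability. Expanding products shows that the law of the isomorphism type of this colored graph is determined by the numbers $t(F,\bW)$. So the law is the same for $\bU$.

As $N\to\infty$, the matrix $(W^{(r)}(x_i,x_j))_{i\ne j}$ tends to $W^{(r)}$ in $L^1$, in probability. For continuous kernels this follows from the Glivenko--Cantelli theorem, and the general case follows by $L^1$ approximation. By Lemma~\ref{lem:lln}, the graph of color $r$ then tends to $W^{(r)}/k$ in the cut norm, in probability. Hence, for any $\ve>0$, some colored graph has two labelings whose color classes are within $\ve$ of the $W^{(r)}/k$ and of the $U^{(r)}/k$, respectively. This gives $\dls(\bW,\bU)\le2k\ve+2^{-k}$. Let $\ve\to0$ and then $k\to\infty$.

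(ii) Let $\bW(x,y)=W_0(x,y)\,\delta_{W_0(x,y)}$, whose moments are the powers $W_0^k$. By \eqref{eq:special} and \eqref{eq:envelope}, $J_\bW=J_{W_0}$. By Theorem~\ref{thm:main}, the LDP holds with this rate function if and only if $\dls(\bW_n,\bW)\to0$.

If $P_n^{\psi_n}\to W_0$ in $L^1$, then all entrywise powers converge in $L^1$, and $\ds(\bW_n^{\psi_n},\bW)\to0$. Conversely, suppose that $\ds(\bW_n^{\psi_n},\bW)\to0$. The second moments give $\int P_n^2\to\int W_0^2$. The first moments give $\int P_n^{\psi_n}W_0\to\int W_0^2$, after approximating $W_0$ by step kernels. So $\|P_n^{\psi_n}-W_0\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
The hypothesis says that $\|W_n^{(k)}\|_1\le\|W_n^{(2)}\|_1\to0$ for $k\ge2$. So $\bW_n$ converges if and only if $P_n/\rho_n$ converges to some graphon $W_0$, and the limit is then $W_0\delta_0$. Apply Theorem~\ref{thm:main}, \eqref{eq:special} and \eqref{eq:envelope}.
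\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

\begin{proof}
Recall that $J_\bW$ is infinite outside $\tW_1$, so all graphons of finite rate below are bounded by one. Since $t<t_{\max}$, we have $\phi(t)<\infty$. The set $\tilde F^\star$ is nonempty and compact because $J_\bW$ has compact level sets. Choose $\bU\sim\bW$ and $g$ with $I_\bU(g)=\phi(t)$ and $t(H,g)\ge t$.

Lemma~\ref{lem:recovery}, applied to $\bU$, gives $g'$ with $I_\bU(g')<\infty$ and $t(H,g')>t$. Put $g''=\max(g,g')$, so that $I_\bU(g'')\le I_\bU(g)+I_\bU(g')<\infty$. Let $g_s=(1-s)g+sg''$. On $[0,1]$, the polynomial $s\mapsto t(H,g_s)$ is nondecreasing, is at least $t$ at $s=0$, and exceeds $t$ at $s=1$. It therefore exceeds $t$ for all $s\in(0,1]$. By convexity, $I_\bU(g_s)\le(1-s)\phi(t)+sI_\bU(g'')$. Letting $s\to0$, we obtain
\[
\inf\{J_\bW(\tilde f):f\in\W_1,\ t(H,f)>t\}=\phi(t).
\]
The two bounds of the LDP now give the limit. By Lemma~\ref{lem:recovery}, the last infimum is at least $\inf\{I_\bW(g):g\in\W_1,\ t(H,g)\ge t\}$. The reverse inequality follows from $J_\bW(\tilde g)\le I_\bW(g)$.

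Finally, the set of $\tilde f\in\tW_1$ with $t(H,f)\ge t$ and $\dls(\tilde f,\tilde F^\star)\ge\ve$ is compact and disjoint from $\tilde F^\star$. The infimum of $J_\bW$ on it is therefore strictly larger than $\phi(t)$. Divide the LDP upper bound for this set by the probability of the conditioning event.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{enumerate}
\item Theorem~\ref{thm:main}(c) is qualitative. Can $\dls(\bW,\bU)$ be bounded explicitly in terms of the difference between $\Phi_\bW$ and $\Phi_\bU$ on step kernels with a given number of parts?
\item For block models and regular $H$, the minimizers of the upper tail problem have the block structure of the base graphon near both ends of the range \cite{BCGPS}. What is the corresponding phase diagram when $\bW$ is constant on blocks but its values are not point masses?
\item When $\rho_n\to0$, homomorphism densities are in general not continuous in the rescaled cut metric, and our results do not give their upper tails. Is there a necessary and sufficient condition for an LDP in a topology that makes them continuous?
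\end{enumerate}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:compact}}

Put $g_n^0=g_n$ and $g_n^r=V_n^{(r)}$ for $r\ge1$. By (U2), each sequence $(g_n^r)_n$ is upper regular.

\medskip\noindent\emph{Step 1: regularity.} We find integers $K_1,K_2,\dots$ with the following property. For each $j$ and all large $n$, every partition with at most $K_1\cdots K_{j-1}$ parts has a refinement $\cP$ that splits each part into at most $K_j$ pieces and satisfies
\begin{equation}\label{eq:weakreg}
\cut{g_n^r-(g_n^r)_\cP}\le1/j\qquad\text{for }r\le j .
\end{equation}
Let $\ve=1/(3j)$, and choose $M$ so that \eqref{eq:ur} holds with $\ve/2$ for all $r\le j$. Define $\Psi$ on $[0,\infty)$ by $\Psi(0)=0$ and $\Psi'(a)=2(a\wedge M)$. Integrating $\Psi'-\Psi'(a)$ from $a$ to $b$ gives
\[
\Psi(b)-\Psi(a)-\Psi'(a)(b-a)\ge(b\wedge M-a\wedge M)^2 .
\]
Hence, whenever $\cQ$ refines $\cP$ and $g$ is a graphon,
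\begin{equation}\label{eq:energy}
\int\Psi(g_\cQ)-\int\Psi(g_\cP)\ge\|g_\cQ\wedge M-g_\cP\wedge M\|_2^2 .
\end{equation}
The energy $\sum_{r\le j}\int\Psi((g_n^r)_\cP)$ lies between $0$ and $E=2M\sum_{r\le j}\sup_n\|g_n^r\|_1$. Set $N=\lceil E/\ve^2\rceil+1$ and $K_j=4^N$. Take $n$ so large that $\int((g_n^r)_\cQ-M)_+\le\ve$ for all $r\le j$ and all $\cQ$ with at most $K_1\cdots K_j$ parts.

Suppose that \eqref{eq:weakreg} fails for $g=g_n^r$, and let $\cQ$ be the refinement of $\cP$ by two sets $S,T$ that witness the failure. Then $\|g_\cQ-g_\cP\|_1>3\ve$. During the first $N$ such steps, it follows that $\|g_\cQ\wedge M-g_\cP\wedge M\|_1>\ve$, so by \eqref{eq:energy} each step raises the energy by more than $\ve^2$. The process therefore stops in fewer than $N$ steps. If the $g_n^r$ are $n\times n$ matrices and we start from unions of vertex intervals, all the sets can be taken to be such unions.

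\medskip\noindent\emph{Step 2: the limit.} We obtain nested partitions $\cP_{n,1},\dots,\cP_{n,j(n)}$, with $j(n)\to\infty$, such that $\cP_{n,j}$ satisfies \eqref{eq:weakreg}. Allowing empty parts, we may assume that it splits each part of $\cP_{n,j-1}$ into exactly $K_j$ pieces. Apply a map $\psi_n\in\M$ that turns the parts of $\cP_{n,j(n)}$ into intervals in lexicographic order, and keep the same notation. In the matrix case, $\psi_n$ can be a permutation of the vertex intervals. Now every $\cP_{n,j}$ consists of intervals.

Pass to a subsequence along which, for all $j$ and $r$, the endpoints of these intervals converge, and so do the integrals of $g_n^r$ over the cells of $\cP_{n,j}$. The limiting endpoints define nested interval partitions $\cP_j$. By (U3), a cell whose area tends to zero carries mass tending to zero. Hence $(g_n^r)_{\cP_{n,j}}$ converges in $L^1$ to a step function $u_j^r$ on $\cP_j$.

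For each $r$, the sequence $(u_j^r)_j$ is a martingale. It is uniformly integrable, because $M$ in \eqref{eq:ur} does not depend on $k$. So it converges in $L^1$ to a graphon $g^r$. For $j\ge\max(r,1)$,
\[
\limsup_{n\to\infty}\cut{g_n^r-g^r}\le1/j+\|u_j^r-g^r\|_1 ,
\]
and the right side tends to zero as $j\to\infty$.

\medskip\noindent\emph{Step 3: the marks.} By Hausdorff's theorem, a sequence $(m_k)_{k\ge1}$ has the form $m_k=\int_0^1p^{k-1}d\nu$ for a finite measure $\nu$ if and only if $\sum_{i=0}^l(-1)^i\binom li m_{k+i}\ge0$ for all $k\ge1$ and $l\ge0$. The measure is then unique. A cut norm limit of nonnegative kernels is nonnegative, so these countably many inequalities pass from $(g_n^r)_{r\ge1}$ to $(g^r)_{r\ge1}$ almost everywhere. They define measures $\bU(x,y)$ with $U^{(r)}=g^r$. Polynomial approximation shows that $\bU[\varphi]$ is a kernel for every continuous $\varphi$. Taking $g=g^0$ completes the proof. \qed

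\subsection{Proof of Proposition~\ref{prop:range}}

If $\rho_n=1$, then $\bW_n[(p+\ve)^{-1}]\le1$. This bound passes to the limit, and letting $\ve\to0$ shows that the stated condition is necessary.

For existence, average $\bW$ over a fine grid, and move the mass at each $p$ up to the nearest positive multiple of $1/R$. As the grid is refined and $R\to\infty$, the result tends to $\bW$ in $\ds$. Both operations preserve the condition required when $\rho_n=1$. By a diagonal argument, we may thus assume that $\bW=\sum_{r\le R}c_r\delta_{r/R}$ with uniform block graphons $c_r$.

Independently for $i<j$, let $p_{ij}=r/R$ with probability $\rho_nc_r(i/n,j/n)R/r$, and let $p_{ij}=0$ otherwise. In both cases of the proposition, these probabilities sum to at most one for large $n$. Lemma~\ref{lem:lln}, applied to each graph $\{ij:p_{ij}=r/R\}$, shows that $\ds(\bW_n,\bW)\to0$ in probability. Suitable outcomes give the required matrices. \qed

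\subsection{Proof of Proposition~\ref{prop:bounded}}

Consider a subsequence on which $n\rho_n$ is bounded. We claim that if graphs $\Gamma_n$ on $[n]$ satisfy $\dls(\Gamma_n/\rho_n,f)\to0$ along it, then $f=0$. A similar obstruction appears in \cite{BCCZ}.

Suppose that $f\ne0$. Then $|E(\Gamma_n)|=(\|f\|_1/2+o(1))s_n=O(n)$, so the vertices of degree greater than $D$ form a fraction $O(1/D)$ of all vertices. By (U1) and (U3), we can fix $D$ so that, for large $n$, these vertices meet at most half of the edges. A greedy choice among the other edges gives a matching of size at least $cs_n$, for a constant $c>0$.

Split the matching into $k$ nearly equal groups. Their vertex sets, together with the remaining vertices, form a partition with $k+1$ parts. The diagonal cells of the $k$ groups have total area at most $1/k+o(1)$, and $\Gamma_n/\rho_n$ has mass at least $2c$ on them. Take $M$ from \eqref{eq:ur} with $\ve=c$. Then (U3) gives $2c\le M/k+c$ for every $k$, which is a contradiction. This proves the claim.

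Now suppose that an LDP holds and $J(\tilde f)<\infty$. Every neighborhood of $\tilde f$ has positive probability for all large $n$, so $f$ is a limit as in the claim, and $f=0$. The upper bound then shows that $|E(G_n)|/s_n\to0$ in probability. The variance of $|E(G_n)|$ is at most its mean, and $s_n\to\infty$. So Chebyshev's inequality forces $\E|E(G_n)|=o(s_n)$, which means that $\|P_n\|_1=o(\rho_n)$.

Conversely, if $\|P_n\|_1=o(\rho_n)$, then for all $\theta,\ve>0$,
\[
\pr\big(|E(G_n)|\ge\ve s_n\big)\le\exp\big(-\theta\ve s_n+e^\theta\,o(s_n)\big).
\]
Since $\theta$ is arbitrary, this gives the LDP with the stated rate function. \qed

\end{document}
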